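\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bG}{\bm{G}}
\newcommand{\ko}{\widetilde{\bm{X}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{A Short Proof of the Joint Limit Law for Model-X Knockoffs\\ with $\ell_p$-Regularized Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact power formulas for Model-X knockoffs with $\ell_p$-regularized statistics rest on a theorem of Weinstein, Su, Bogdan, Barber and Cand\`es. It gives the limiting joint distribution of a regression coefficient, its estimate, and the estimate for its knockoff. Their proof starts from a marginal limit law of approximate message-passing (AMP) theory, and then recovers the pairing between variables and knockoffs by exchangeability and approximation arguments.

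\smallskip
We prove the full theorem in two short lemmas, without assuming the marginal law. Gordon's Gaussian comparison inequality replaces the regression objective by an auxiliary one, and an elementary convexity bound confines the near-minimizers of the latter to a neighborhood of a vector with independent coordinates. For that vector the theorem is the law of large numbers. The argument also extends uniformity in the tuning parameter from the Lasso to all the convex penalties in the family.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a response $Y\in\R^n$ and a design $\bX\in\R^{n\times p}$ related by the linear model
\begin{equation}\label{eq:model}
Y=\bX\beta+\xi,\qquad \xi\sim\mathcal N_n(0,\sigma^2\bm I),
\end{equation}
in which we wish to find the nonzero coefficients. Model-X knockoffs \cite{candes} controls the false discovery rate for this task by giving each variable an artificial null partner. With the partners collected in $\ko\in\R^{n\times p}$, one computes a bridge estimator
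\begin{equation}\label{eq:bridge}
\widehat\beta(\gamma,\lambda)\in\argmin_{b\in\R^{2p}}\ \frac12\|Y-[\bX,\ko]b\|^2+\lambda\|b\|_\gamma^\gamma,\qquad \gamma\ge1,\quad\lambda>0,
\end{equation}
and selects the variables for which $|\widehat\beta_i|-|\widehat\beta_{p+i}|$ is large. The power of this rule is governed by the empirical distribution of the triples $(\widehat\beta_i,\beta_i,\widehat\beta_{p+i})$. The main theorem of Weinstein, Su, Bogdan, Barber and Cand\`es \cite{wsbbc} identifies its limit when the design is i.i.d.\ Gaussian and $n$ is proportional to $p$. Our purpose is to give a simpler proof of that theorem.

\subsection{From marginal laws to knockoff pairs}

AMP theory provides the limiting empirical distribution of the $2p$ pairs $(\widehat\beta_j,\beta_j)$. This was proved in \cite{bm} for the Lasso and in \cite{wmz} for $1\le\gamma\le2$; see \cite{wwm} for larger $\gamma$. Such a marginal law does not record which estimate is paired with which.

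\smallskip
In \cite{wsbbc} the pairing is restored through seven lemmas. The null coordinates are separated from the others, and the knockoffs from the other nulls. Product test functions are then handled by a variance formula for random permutations, and general ones by truncation and the Stone--Weierstrass theorem. Wang and Janson \cite{wj} independently treated the Lasso with bounded coefficients, also starting from the AMP theorem.

\subsection{Analysis by Gaussian comparison}

A second route to exact asymptotics goes through Gordon's inequality \cite{gordon}. It was opened by Stojnic \cite{stojnic} and developed in \cite{toh,tah}. One locates a minimizer by showing that the optimal value rises when the variable is restricted to a ``bad'' set.

\smallskip
The works closest to ours are \cite{mm} and \cite{cmw}, both on the Lasso. Miolane and Montanari \cite{mm} obtain its marginal law in this way, from a local stability property of the auxiliary objective near a soft-thresholded Gaussian vector. Celentano, Montanari and Wei \cite{cmw} allow correlated designs and Lipschitz functions of the whole estimator, which need not be symmetric. We take our strategy from these papers, though we use none of their results on the Lasso.

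\subsection{Our contribution}

\begin{enumerate}[label=\textbf{\Roman*}., wide, labelindent=0pt]
\item \textbf{The pairing needs no separate argument.}
The bad set in a Gaussian comparison may be any closed set, symmetric or not. We define it directly in terms of the triples. This removes both the AMP theorem and the passage from marginal to joint laws. Apart from textbook probability, the one result used in the proof is the comparison inequality in Fact~\ref{fact:cgmt}, a general statement about Gaussian matrices.

\item \textbf{A short analysis of the auxiliary problem.}
We never solve the auxiliary problem or reduce it to a scalar saddle point. Adding a subgradient inequality to a completed square gives the lower bound \eqref{eq:key}, whose two remainder terms control the direction and the length of the error vector. No strong convexity is required, so a single computation covers all $\gamma\ge1$, all $\sigma\ge0$, and all coefficient distributions with a finite second moment.

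\item \textbf{Uniformity in $\lambda$ for every $\gamma\ge1$.}
The proof controls near-minimizers as well as minimizers. A few more lines therefore give the uniform convergence in $\lambda$ that \cite{wsbbc} establishes for the Lasso.
\end{enumerate}

\section{Setup and review}\label{sec:setup}

\subsection{Setup}\label{subsec:setup}

Fix $\gamma\ge1$, $\lambda>0$ and $\sigma\ge0$, and let $n,p\to\infty$ with $n/p\to\delta\in(0,\infty)$. The entries of $\bX$ and $\ko$ are i.i.d.\ $\mathcal N(0,1/n)$. The coefficients $\beta_1,\dots,\beta_p$ are i.i.d.\ copies of a random variable $\Pi$ with $\E\Pi^2<\infty$, and $\bX,\ko,\beta,\xi$ are independent. This is the setting of \cite{wsbbc}, except that we do not require $\Pi$ to have an atom at zero. Norms without a subscript are Euclidean, and $Z,Z'$ are standard normal variables, independent of each other and of $\Pi$.

\subsection{The limiting parameters}

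For $\theta>0$, the proximal map
\[
\eta_{\theta,\gamma}(u)=\argmin_{z\in\R}\ \tfrac12(u-z)^2+\theta|z|^\gamma
\]
is $1$-Lipschitz. Comparing the minimizer with $z=0$, and rescaling $z$, give respectively
\begin{equation}\label{eq:prox}
\theta|\eta_{\theta,\gamma}(u)|^\gamma\le u^2/2,\qquad
\eta_{\alpha\tau^{2-\gamma},\gamma}(\tau u)=\tau\,\eta_{\alpha,\gamma}(u)\quad(\alpha,\tau>0).
\end{equation}
As in \cite{wsbbc}, the limit is described by the solution $(\alpha',\tau')\in(0,\infty)^2$ of
\begin{equation}\label{eq:system}
\begin{aligned}
\tau^2&=\sigma^2+\frac1\delta\E\left[\eta(\Pi+\tau Z)-\Pi\right]^2+\frac1\delta\E\eta(\tau Z)^2,\\
\lambda&=\left[1-\frac1\delta\E\eta'(\Pi+\tau Z)-\frac1\delta\E\eta'(\tau Z)\right]\alpha\tau^{2-\gamma},
\end{aligned}
\qquad\text{where }\eta=\eta_{\alpha\tau^{2-\gamma},\gamma}.
\end{equation}
These are the usual bridge equations, with ratio $\delta/2$ and with prior an equal mixture of $\Pi$ and $0$. For their unique solvability see \cite{wmz,wwm}. Like \cite{wsbbc}, we take the solution as given in order to state the theorem. Our proof applies to any positive solution and uses nothing about it beyond \eqref{eq:system}.

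\subsection{The Gaussian min-max theorem}

The first inequality below is essentially Gordon's \cite{gordon}, and the second follows from it by exchanging the minimum and the maximum. Both are in \cite[Theorem 3]{toh}; see also \cite[Theorem 5.1]{mm}.

\begin{fact}\label{fact:cgmt}
Let $\bG\in\R^{n\times m}$, $g\in\R^m$ and $h\in\R^n$ have i.i.d.\ standard normal entries. Let $V\subset\R^m$ and $U\subset\R^n$ be nonempty and compact, let $\psi$ be continuous on $V\times U$, and put
\begin{align*}
\Phi&=\min_{v\in V}\max_{u\in U}\ \ip{u}{\bG v}+\psi(v,u),\\
\phi&=\min_{v\in V}\max_{u\in U}\ \|v\|\ip hu-\|u\|\ip gv+\psi(v,u).
\end{align*}
Then $\P(\Phi<t)\le2\P(\phi\le t)$ for all $t\in\R$. If $V$ and $U$ are convex and $\psi$ is convex in $v$ and concave in $u$, then also $\P(\Phi>t)\le2\P(\phi\ge t)$ for all $t\in\R$.
\end{fact}

\section{Joint predictions for knockoffs}\label{sec:main}

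We now state the main result of \cite{wsbbc}.

\begin{theorem}[{\cite[Theorem 1]{wsbbc}}]\label{thm:main}
In the setting of Section~\ref{subsec:setup}, let $(\alpha',\tau')$ solve \eqref{eq:system}. For every bounded continuous $f:\R^3\to\R$,
\begin{equation}\label{eq:main}
\frac1p\sum_{i=1}^pf\left(\widehat\beta_i(\gamma,\lambda),\beta_i,\widehat\beta_{p+i}(\gamma,\lambda)\right)\longrightarrow
\E f\left(\eta_{\alpha'\tau'^{2-\gamma},\gamma}(\Pi+\tau'Z),\,\Pi,\,\tau'\eta_{\alpha',\gamma}(Z')\right)
\end{equation}
in probability.
\end{theorem}

\begin{remark}
The minimizer in \eqref{eq:bridge} need not be shown to be unique. The proof treats all minimizers at once.
\end{remark}

The following supplement is proved in \cite{wsbbc} for $\gamma=1$, using a continuity estimate for the Lasso path. Here it follows from the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:uniform}
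Let $\gamma\ge1$, and let $\Lambda\subset(0,\infty)$ be compact, with $(\alpha',\tau')$ solving \eqref{eq:system} at each $\lambda\in\Lambda$. The supremum over $\lambda\in\Lambda$ of the absolute difference between the two sides of \eqref{eq:main} tends to zero in probability.
\end{proposition}

Both proofs are in Appendix~\ref{sec:proofs}. The limiting false discovery and true positive proportions of the knockoff filter follow from Theorem~\ref{thm:main} as in \cite[Section 3]{wsbbc}.

\appendix

\section{Proofs}\label{sec:proofs}

Section~\ref{subsec:lemmas} introduces the auxiliary objective and proves two lemmas about it. Section~\ref{subsec:final} combines them. Throughout, we extend $\beta$ to $\R^{2p}$ by setting $\beta_{p+i}=0$, and abbreviate
\[
\tau=\tau',\qquad\theta=\alpha'\tau'^{2-\gamma},\qquad\eta=\eta_{\theta,\gamma},\qquad\kappa=\lambda/\theta>0.
\]
Thus $\kappa$ equals the bracket in the second line of \eqref{eq:system}.

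\subsection{Comparison and growth lemmas}\label{subsec:lemmas}

Write $\xi=\sigma z$ with $z$ standard normal. The $n\times(2p+1)$ matrix $\bG=[z,-\sqrt n\bX,-\sqrt n\ko]$ has i.i.d.\ standard normal entries and is independent of $\beta$. For $b\in\R^{2p}$ put
\[
v(b)=\left(\sigma,\frac{b-\beta}{\sqrt n}\right)\in\R^{2p+1},\qquad R(b)=\frac\lambda n\|b\|_\gamma^\gamma.
\]
Then $Y-[\bX,\ko]b=\bG v(b)$, so $\widehat\beta=\widehat\beta(\gamma,\lambda)$ minimizes
\[
C(b)=\frac1{2n}\|\bG v(b)\|^2+R(b).
\]
Let $g=(g_0,\dots,g_{2p})$ and $h\in\R^n$ be standard normal vectors, independent of each other and of $\beta$. The auxiliary objective is
\[
L(b)=\frac12\rho(v(b))^2+R(b),\qquad\text{where}\quad\rho(v)=\frac{\left(\|h\|\|v\|-\ip gv\right)_+}{\sqrt n}.
\]
Both $C$ and $L$ are continuous and at least $R$, so they attain their minima on nonempty closed sets. We set $\min\emptyset=+\infty$.

\begin{lemma}\label{lm:compare}
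For every $y\in\R$ and every closed set $D\subseteq\R^{2p}$, possibly depending on $\beta$,
\[
\P\left(\min_DC\le y\right)\le2\P\left(\min_DL\le y\right),\qquad
\P\left(\min_{\R^{2p}}C>y\right)\le2\P\left(\min_{\R^{2p}}L>y\right).
\]
\end{lemma}

\begin{proof}
Condition on $\beta$. The set $S=\{b\in D:R(b)\le y\}$ is compact. If it is empty, then $\min_DC$ and $\min_DL$ both exceed $y$, and there is nothing to prove. Otherwise apply Fact~\ref{fact:cgmt} with $V=v(S)$, with $U$ the closed unit ball, and with $\psi(v(b),u)=-\sqrt{2n(y-R(b))}$. Maximizing over $u$ gives
\[
\Phi=\min_{b\in S}\left\{\|\bG v(b)\|-\sqrt{2n(y-R(b))}\right\},\qquad
\phi=\min_{b\in S}\left\{\sqrt n\,\rho(v(b))-\sqrt{2n(y-R(b))}\right\}.
\]
Hence $\Phi\le0$ if and only if $\min_DC\le y$, and $\phi\le0$ if and only if $\min_DL\le y$. Letting $t\downarrow0$ in the first inequality of Fact~\ref{fact:cgmt} proves the first claim. When $D=\R^{2p}$, both $V$ and $\psi$ are convex, and letting $t\downarrow0$ in the second inequality proves the second claim.
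\end{proof}

Our candidate for the minimizer of $L$ is the vector $b^*$ with coordinates
\[
b^*_j=\eta(\beta_j+\tau g_j),\qquad j=1,\dots,2p.
\]
Since only the law at each $p$ matters, we may keep $g_0$ the same for all $p$, and take $(\beta_i,g_i,g_{p+i})_{i\le p}$ and $(h_k)_{k\le n}$ to be initial segments of two fixed i.i.d.\ sequences. This allows us to speak of almost sure limits.

\begin{lemma}\label{lm:growth}
Almost surely, $L(b^*)$ converges to a constant $\ell>0$. For each $s>0$ there is a constant $c>0$ such that, almost surely,
\[
\liminf_{p\to\infty}\ \min\left\{L(b):\|b-b^*\|\ge s\sqrt n\right\}\ge\ell+c.
\]
\end{lemma}

\begin{proof}
Put $a=g/\sqrt n$ and $v^*=v(b^*)$. By the strong law of large numbers, almost surely,
\begin{equation}\label{eq:lln}
\frac{\|h\|^2}n\to1,\quad\|a\|^2\to\frac2\delta,\quad\|v^*\|\to\tau,\quad\ip a{v^*}\to(1-\kappa)\tau,\quad R(b^*)\to r
\end{equation}
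for a constant $r$, which is finite by \eqref{eq:prox} and $\E\Pi^2<\infty$. The third limit is the first line of \eqref{eq:system}. The fourth is its second line, since Gaussian integration by parts gives
\[
\frac1\delta\E\big[Z\{\eta(\Pi+\tau Z)-\Pi\}+Z\eta(\tau Z)\big]=\frac\tau\delta\E\big[\eta'(\Pi+\tau Z)+\eta'(\tau Z)\big]=(1-\kappa)\tau.
\]
It follows that $\rho(v^*)\to\kappa\tau$ and $L(b^*)\to\ell:=r+\kappa^2\tau^2/2$.

\smallskip
Fix an outcome for which \eqref{eq:lln} holds. Consider first $v=v(b)$ on the sphere $\|v-v^*\|=s$, that is, $\|b-b^*\|=s\sqrt n$. All $o(1)$ terms below are uniform over this sphere. By the definition of $\eta$, the number $\beta_j+\tau g_j-b_j^*$ is a subgradient of $\theta|\cdot|^\gamma$ at $b_j^*$. Summing the subgradient inequalities and multiplying by $\kappa/n$, we get
\[
R(b)\ge R(b^*)+\kappa\ip{\tau a-v^*}{v-v^*}=r+\kappa^2\tau^2+\kappa\tau\ip av-\kappa\ip{v^*}v+o(1).
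\]
Also $\tau\rho(v)\ge\|v^*\|\|v\|-\tau\ip av-o(1)$ by \eqref{eq:lln}, so completing the square gives
\[
\tfrac12\rho(v)^2\ge\kappa\|v^*\|\|v\|-\kappa\tau\ip av-\tfrac12\kappa^2\tau^2+\tfrac12(\rho(v)-\kappa\tau)^2-o(1).
\]
When we add these two bounds the terms in $\ip av$ cancel, leaving
\begin{equation}\label{eq:key}
L(b)\ge\ell+\kappa\Delta+\tfrac12(\rho(v)-\kappa\tau)^2-o(1),\qquad\Delta:=\|v^*\|\|v\|-\ip{v^*}v\ge0.
\end{equation}

The two remainders in \eqref{eq:key} cannot both be small. Indeed, let $t=\|v\|/\|v^*\|\le1+s/\tau+o(1)$, so that $\|v-tv^*\|^2=2t\Delta$. The function $\rho$ is positively homogeneous, so $\rho(tv^*)=t\kappa\tau+o(1)$. It is also $K$-Lipschitz for large $p$, with $K=2+\sqrt{2/\delta}$. Therefore
\[
\kappa\tau|t-1|\le|\rho(v)-\kappa\tau|+K\sqrt{2t\Delta}+o(1),
\]
and consequently
\[
s\le\|v-tv^*\|+|t-1|\,\|v^*\|\le\left(1+\frac K\kappa\right)\sqrt{2t\Delta}+\frac{|\rho(v)-\kappa\tau|}\kappa+o(1).
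\]
By \eqref{eq:key}, it follows that $L(b)\ge\ell+c-o(1)$ on the sphere, where $c>0$ depends only on $s,\delta,\kappa,\tau$.

\smallskip
Finally, $L$ is convex because $\rho$ is nonnegative and convex. For $b$ outside the sphere, let $b'$ be the point where the segment from $b^*$ to $b$ crosses it. For large $p$ we have $L(b^*)<L(b')\le\max\{L(b^*),L(b)\}$, so $L(b)\ge L(b')$ and the same bound holds at $b$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:uniform}}\label{subsec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu_b$ be the empirical distribution of the triples $(b_i,\beta_i,b_{p+i})$, $i\le p$. Let $\mu$ be the law of $(\eta(\Pi+\tau Z),\Pi,\eta(\tau Z'))$, which by \eqref{eq:prox} is the law on the right of \eqref{eq:main}. The bounded-Lipschitz distance
\[
d(\nu,\nu')=\sup\left\{\int\varphi\,\mathrm d\nu-\int\varphi\,\mathrm d\nu':\ \|\varphi\|_\infty+\operatorname{Lip}(\varphi)\le1\right\}
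\]
metrizes weak convergence \cite[Theorem 11.3.3]{dudley}. It therefore suffices to prove that $d(\mu_{\widehat\beta},\mu)\to0$ in probability.

\smallskip
The triples $(b_i^*,\beta_i,b^*_{p+i})$ are i.i.d.\ with law $\mu$, so $d(\mu_{b^*},\mu)\to0$ almost surely by the law of large numbers for empirical measures \cite[Theorem 11.4.1]{dudley}. Moreover, $d(\mu_b,\mu_{b'})\le\|b-b'\|/\sqrt p$ for all $b,b'$, by Cauchy--Schwarz. Fix $\upsilon>0$ and consider
\[
D=\{b\in\R^{2p}:d(\mu_b,\mu)\ge\upsilon\},
\]
a closed set that depends only on $\beta$. Almost surely, for large $p$, every $b\in D$ satisfies $\|b-b^*\|\ge s\sqrt n$ with $s=\upsilon/(2\sqrt\delta)$. Lemma~\ref{lm:growth} then provides $c>0$ such that
\[
\P\left(\min_{\R^{2p}}L>\ell+c/3\right)\to0,\qquad\P\left(\min_DL\le\ell+2c/3\right)\to0.
\]
By Lemma~\ref{lm:compare} the same is true of $C$. So, with probability tending to one,
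\begin{equation}\label{eq:gap}
\min_{\R^{2p}}C\le\ell+c/3<\ell+2c/3<\min_DC.
\end{equation}
On this event $\widehat\beta\notin D$, which means that $d(\mu_{\widehat\beta},\mu)<\upsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Denote the left and right sides of \eqref{eq:main} by $F_p(\lambda)$ and $F(\lambda)$, and write $C_\lambda$ for $C$. Fix $\lambda_0\in\Lambda$ and $\omega>0$. Run the preceding proof at $\lambda_0$, with $\upsilon$ so small that $d(\nu,\mu)<\upsilon$ implies $|\int f\,\mathrm d\nu-F(\lambda_0)|<\omega$. Choose $k>1$ with $k^2(\ell+c/3)\le\ell+2c/3$, and let $I=(\lambda_0/k,k\lambda_0)$.

\smallskip
For $\lambda\in I$ we have $C_{\lambda_0}\le kC_\lambda\le k^2C_{\lambda_0}$ pointwise, since both terms of the objective are nonnegative. Hence, on the event \eqref{eq:gap},
\[
C_{\lambda_0}\big(\widehat\beta(\gamma,\lambda)\big)\le k\min C_\lambda\le k^2\min C_{\lambda_0}\le\ell+2c/3.
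\]
On this event, then, $\widehat\beta(\gamma,\lambda)\notin D$ and $|F_p(\lambda)-F(\lambda_0)|<\omega$ for all $\lambda\in I$ simultaneously. Applying Theorem~\ref{thm:main} at each $\lambda\in I\cap\Lambda$ shows that $|F(\lambda)-F(\lambda_0)|\le\omega$. Thus $\sup_{I\cap\Lambda}|F_p-F|\le2\omega$ with probability tending to one. Finitely many such intervals cover $\Lambda$, and $\omega$ was arbitrary.
\end{proof}

\end{document}
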